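\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[top=28mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Polyharmonic submanifolds and Maeta's conjecture]{Polyharmonic submanifolds in Euclidean spaces: counterexamples to Maeta's conjecture and minimality of proper immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submanifold of a Euclidean space is $k$-harmonic if the $k$-th power of its Laplacian annihilates its position vector. Extending Chen's biharmonic conjecture, Maeta conjectured that all such submanifolds are minimal. We disprove this conjecture for every $k\geq3$, by hypersurfaces of every dimension $m\geq 3$. We determine the pairs $(m,k)$ for which there is a non-minimal $k$-harmonic cone with closed link, and we show that at the lowest possible order there is only one such hypercone. As consequences, we obtain flat counterexamples and spherical hypersurfaces of every finite type $k\geq3$. In the opposite direction, we prove an interior estimate for the mean curvature, which shows that the conjecture holds for properly immersed submanifolds, for all orders, dimensions and codimensions.
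\end{abstract}

\maketitle

\section{Introduction}

Polyharmonic maps are the critical points of the higher order energies proposed by Eells and Lemaire~\cite{EL}. For a map $\phi\colon(M^m,g)\to\R^d$, the energy of order $k$ is
\[
E_k(\phi)=\frac12\int_M|\Delta^{s}\phi|^2\,\mathrm dv_g\quad(k=2s),\qquad
E_k(\phi)=\frac12\int_M|\nabla\Delta^{s}\phi|^2\,\mathrm dv_g\quad(k=2s+1),
\]
where $\Delta=\diver\nabla$. Its Euler--Lagrange equation is
\begin{equation}\label{eq:k}
\Delta^k\phi=0.
\end{equation}
A submanifold is called \emph{$k$-harmonic} if its isometric immersion solves \eqref{eq:k}. For $k=2$ and $k=3$ it is called biharmonic and triharmonic, respectively. An isometric immersion satisfies $\Delta\phi=mH$, where $H$ is the mean curvature vector field, so minimal submanifolds are $k$-harmonic for all $k$. The basic question is whether there are other solutions. Equation \eqref{eq:k} has a tangential part as well as a normal part, and this makes the problem overdetermined.

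Chen's conjecture~\cite{Chen} says that there are no other solutions when $k=2$. It was recently proved for hypersurfaces by Abraham and, independently, by Fu, Hong and Yang (see~\cite{FHY} and the references there). In arbitrary codimension, Akutagawa and Maeta~\cite{AM} proved it for properly immersed submanifolds. In 2012, Maeta~\cite{Maeta1} extended the conjecture to all orders.

\medskip
\noindent\textbf{Maeta's conjecture.} \emph{Every $k$-harmonic submanifold of a Euclidean space is minimal.}
\medskip

The earlier results that we know of all support this statement. Maeta proved it for curves~\cite{Maeta1} and for triharmonic hypersurfaces with constant mean curvature (CMC)~\cite{Maeta2}. Maeta, Nakauchi and Urakawa~\cite{MNU} treated complete triharmonic submanifolds under integrability assumptions. For arbitrary $k$, Montaldo, Oniciuc and Ratto~\cite{MOR} proved it for CMC hypersurfaces whose shape operator has constant norm. Little seems to be known for $k\geq 3$ when the mean curvature is allowed to vary.

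The proof of Theorem~\ref{T2}(ii) below draws on the work of Fu, Luo and Oniciuc~\cite{FLO} on biharmonic Lagrangian surfaces. They impose one geometric condition, constant Gaussian curvature, and use the tangential equation and the structure equations to close the system. Elimination with the normal equation then leaves a polynomial equation with constant coefficients for the mean curvature. We apply this scheme to \eqref{eq:k}, with invariance under dilations as the geometric condition. At the lowest admissible order it leaves a single candidate among hypersurfaces, and this candidate is a solution. A direct computation on cones gives the following result.

\begin{theorem}\label{T1}
Let $k\geq3$. The hypersurface
\begin{equation}\label{eq:Ck}
\mathcal C_k=\left\{x\in\R^4:\ x_4^2=(k-1)(2k-5)\left(x_1^2+x_2^2+x_3^2\right),\ x_4>0\right\}
\end{equation}
is $k$-harmonic but not $(k-1)$-harmonic, and its mean curvature vanishes nowhere. The same holds for $\mathcal C_k\times\R^{m-3}\subset\R^{m+1}$. Thus Maeta's conjecture is false for every $k\geq3$ and in every dimension $m\geq3$.
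\end{theorem}

The simplest example is the triharmonic cone $x_4^2=2(x_1^2+x_2^2+x_3^2)$, which is checked directly in \eqref{eq:direct}. Our second theorem explains why such examples first appear for $m=k=3$. The \emph{cone} over an isometric immersion $y\colon N^{m-1}\to\Sp^{d-1}$ into the unit sphere is the immersion $\phi(r,p)=r\,y(p)$ of $(0,\infty)\times N$, and $N$ is its \emph{link}. All manifolds are connected and without boundary.

\begin{theorem}\label{T2}
Let $m\geq2$ and $k\geq 2$.
\begin{enumerate}
\item[(i)] A non-minimal $m$-dimensional $k$-harmonic cone with closed link exists in some Euclidean space if and only if $m$ is odd and $k\geq(m+3)/2$.
\item[(ii)] If $m$ is odd and $k=(m+3)/2$, then the image of any such cone in $\R^{m+1}$ is congruent to
\[
\left\{x\in\R^{m+1}:\ (m-1)\,x_{m+1}^2=(m+1)\left(x_1^2+\dots+x_m^2\right),\ x_{m+1}>0\right\}.
\]
\end{enumerate}
\end{theorem}

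In higher codimension there are many more examples. In contrast with~\cite{FLO}, constant curvature does not lead to rigidity.

\begin{corollary}\label{C1}
For every non-empty finite set $Z\subset\R^3$, the flat manifold $\R^3\setminus Z$ has a triharmonic isometric embedding in a Euclidean space with nowhere vanishing mean curvature.
\end{corollary}

Theorem~\ref{T1} also bears on Chen's problem of classifying the finite type hypersurfaces of spheres~\cite{Chen}. A submanifold, not necessarily compact, has \emph{type $k$} if its position vector is the sum of a constant and $k$ non-constant eigenfunctions of $\Delta$ with distinct real eigenvalues. Spherical hypersurfaces of type $2$ have constant mean and scalar curvatures~\cite{HV}, while those of type $3$ cannot be CMC~\cite{CL}. We know of no earlier example of type greater than $2$.

\begin{corollary}\label{C2}
For every $k\geq3$ and every even $n\geq4$, the non-compact hypersurface $(\mathcal C_k\times\R^{n-2})\cap\Sp^{n+1}$ of $\Sp^{n+1}$ has type $k$.
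\end{corollary}

None of our counterexamples is closed as a subset of the ambient space. The next result shows that this is unavoidable.

\begin{theorem}\label{T3}
For $m\geq1$ and $k\geq2$ there is a constant $C=C(m,k)$ with the following property. Let $\Omega\subset\R^d$ be open, and let $\phi\colon M^m\to\Omega$ be a $k$-harmonic isometric immersion which is proper as a map into $\Omega$. If the closed ball of radius $R$ about $\phi(p)$ lies in $\Omega$, then
\[
|\Delta^j\phi|(p)\leq C\,R^{1-2j},\qquad 1\leq j\leq k-1.
\]
In particular, every properly immersed $k$-harmonic submanifold of $\R^d$ is minimal.
\end{theorem}

The last assertion extends the theorem of Akutagawa and Maeta~\cite{AM} from $k=2$ to all orders, with no assumption on curvature, volume growth or integrability.

\begin{remark}
The cone $\mathcal C_k$ is properly embedded in $\R^4\setminus\{0\}$, and on it $|\Delta^j\phi|$ is a positive multiple of $|\phi|^{1-2j}$ for $1\leq j\leq k-1$. So the exponents in Theorem~\ref{T3} are attained, and the minimality statement fails once a single point is removed from the ambient space. Our results do not decide Chen's original conjecture, the case of surfaces, or the case of complete submanifolds that are not properly immersed.
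\end{remark}

Section~2 reduces \eqref{eq:k} on a cone to equations on the link. Theorems~\ref{T1} and~\ref{T2} and their corollaries are proved in Section~3. Section~4, which is independent of the other two, contains the proof of Theorem~\ref{T3}.

\section{Some basic results and the PDEs of polyharmonic cones}

Let $y\colon N^n\to\Sp^{d-1}$ be an isometric immersion, and put $m=n+1$. We write $\Delta_N$ for the Laplacian of $N$. The trace of the second fundamental form of $N$ in the sphere is
\begin{equation}\label{eq:tau}
\tau=\Delta_Ny+ny.
\end{equation}
In particular, $N$ is minimal in the sphere if and only if $\Delta_Ny=-ny$ (Takahashi~\cite{Tak}).

Separation of variables on a cone is classical. Garay~\cite{Garay} studied the iterated Laplacians of the position vector of a cone, and showed that a cone of finite type with closed link is minimal. That result does not cover \eqref{eq:k}, where $\Delta$ acts nilpotently instead of diagonally. Define
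\begin{equation}\label{eq:mu}
\mu_j=(2j-1)(2j-n),\qquad P_k(t)=\prod_{j=0}^{k-1}(t+\mu_j),\qquad P_0=1.
\end{equation}

\begin{lemma}\label{L1}
The cone $\phi=r\,y$ satisfies $\Delta^k\phi=r^{1-2k}P_k(\Delta_N)\,y$ for every $k\geq0$. Hence it is $k$-harmonic if and only if $P_k(\Delta_N)y=0$.
\end{lemma}

\begin{proof}
The induced metric is $\mathrm dr^2+r^2g_N$, so $\Delta=\partial_r^2+nr^{-1}\partial_r+r^{-2}\Delta_N$. For any function $v$ on $N$ we get
\[
\Delta(r^sv)=r^{s-2}\bigl(\Delta_N+s(s+n-1)\bigr)v.
\]
For $s=1-2j$ we have $s(s+n-1)=\mu_j$, and the formula follows by induction.
\end{proof}

We will use the following properties, which are read off from \eqref{eq:mu}:
\begin{equation}\label{eq:signs}
\mu_0=n,\qquad
\mu_j<0\ \text{ if } 1\leq j<\tfrac n2,\qquad
\mu_j=0\ \text{ if } j=\tfrac n2,\qquad
\mu_j\geq n\ \text{ if } j>\tfrac n2 .
\end{equation}
Moreover, $\mu_j$ is strictly increasing for $j\geq n/2$. If $n$ is even, then $\mu_{n/2+1}=2m$.

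We next consider links that lie minimally in a small hypersphere.

\begin{proposition}\label{P1}
Let $z\colon N^n\to\Sp^{d-2}$ be a minimal immersion, where $d-2=n$ is allowed, and let $0<\rho<1$. The cone $\phi$ over $y=\bigl(\rho z,\sqrt{1-\rho^2}\bigr)$ satisfies
\begin{equation}\label{eq:small}
\Delta^k\phi=r^{1-2k}\left(P_k\!\left(-\frac n{\rho^2}\right)\rho z,\ P_k(0)\sqrt{1-\rho^2}\right).
\end{equation}
Its mean curvature vanishes nowhere. If $n$ is even, $k\geq n/2+2$ and
\begin{equation}\label{eq:rho}
\rho^2=\frac n{\mu_{k-1}}=\frac{n}{(2k-3)(2k-2-n)},
\end{equation}
then $\phi$ is $k$-harmonic, and $P_j(-n/\rho^2)\neq0$ for $0\leq j\leq k-1$. In particular, $\phi$ is not $(k-1)$-harmonic.
\end{proposition}

\begin{proof}
The metric induced by $y$ is $\rho^2$ times the one induced by $z$. Thus $\Delta_Nz=-n\rho^{-2}z$, and \eqref{eq:small} follows from Lemma~\ref{L1}. The last component of $\Delta\phi$ is $n\sqrt{1-\rho^2}/r\neq0$.

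Let $n$ be even and $k\geq n/2+2$. Then $\mu_{k-1}\geq2m>n$, so \eqref{eq:rho} defines a number $\rho\in(0,1)$. The product $P_k(0)$ contains the factor $\mu_{n/2}=0$, and $P_k(-n/\rho^2)$ contains the factor $\mu_{k-1}-n/\rho^2=0$. Hence $\Delta^k\phi=0$. Finally, $\mu_i<\mu_{k-1}$ for all $i<k-1$, so $P_j(-\mu_{k-1})\neq0$ for $j\leq k-1$.
\end{proof}

Now let $N^n$ be a hypersurface of $\Sp^{n+1}$, with local unit normal $\nu$, shape operator $A$ and $f=\trace A$. Then $\tau=f\nu$. If $D$ is the derivative in $\R^{n+2}$, the Gauss and Weingarten formulas are
\begin{equation}\label{eq:GW}
D_YW=\nabla_YW+\langle AY,W\rangle\nu-\langle Y,W\rangle y,\qquad D_Y\nu=-AY,
\end{equation}
and the Codazzi equation gives $\diver A=\nabla f$. The following system will arise in the proof of Theorem~\ref{T2}.

\begin{lemma}\label{L2}
Suppose that $\Delta_N\tau+2m\tau=E$ for a constant vector $E$. Let $X$ be the component of $E$ tangent to $N$, and let $\psi=\langle E,\nu\rangle$. Then
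\begin{gather}
\langle E,y\rangle=f^2,\qquad X=2f\nabla f,\qquad AX=-\tfrac32fX,\label{eq:tan}\\
\psi=\Delta_Nf-f|A|^2+2mf,\label{eq:nor}\\
\nabla\psi=-AX,\qquad \nabla_YX=\psi AY-f^2Y.\label{eq:par}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{eq:GW} and the Codazzi equation, $\Delta_N\nu=-\nabla f-|A|^2\nu+fy$. Therefore
\[
E=\Delta_N(f\nu)+2mf\nu=-2A\nabla f-f\nabla f+\left(\Delta_Nf-f|A|^2+2mf\right)\nu+f^2y.
\]
This gives $\langle E,y\rangle=f^2$, equation \eqref{eq:nor}, and $X=-2A\nabla f-f\nabla f$. Next we differentiate the constant vector $E=X+\psi\nu+f^2y$. The components along $\nu$ and along $N$ give \eqref{eq:par}. The component along $y$ gives $X=\nabla(f^2)$. Comparing the two expressions for $X$, we find $A\nabla f=-\frac32f\nabla f$, which completes \eqref{eq:tan}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We first establish two intermediate results. The first one finds the lowest order at which a non-minimal cone can occur, and reduces the equation at that order to the one in Lemma~\ref{L2}.

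\begin{lemma}\label{L3}
Let $N^n$ be closed, and suppose that the cone over $y\colon N\to\Sp^{d-1}$ is $k$-harmonic and non-minimal. Then $n$ is even and $k\geq n/2+2$. If $k=n/2+2$, then $\Delta_N\tau+2m\tau$ is a non-zero constant vector.
\end{lemma}

\begin{proof}
Expand $y=\sum_\mu y_\mu$ in eigenfunctions, with $\Delta_Ny_\mu=-\mu y_\mu$ and $\mu\geq0$. By Lemma~\ref{L1}, $y_\mu=0$ unless $\mu\in\{\mu_0,\dots,\mu_{k-1}\}$. Since $|y|=1$ and $|\nabla y|^2=n$, orthogonality gives
\[
\sum_\mu(\mu-n)\int_N|y_\mu|^2=0.
\]
The cone is not minimal, so $y\neq y_n$. Hence an eigenvalue less than $n$ and an eigenvalue greater than $n$ both occur in $y$. By \eqref{eq:signs}, the first one can only be $0$, and this requires $n$ to be even. The second one is $\mu_j$ for some $j\geq n/2+1$. Thus $k\geq n/2+2$.

If $k=n/2+2$, then $y=y_0+y_n+y_{2m}$, where $y_0$ is a non-zero constant vector. By \eqref{eq:tau},
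\[
\Delta_N\tau+2m\tau=(\Delta_N+2m)(\Delta_N+n)y=2mn\,y_0.\qedhere
\]
\end{proof}

The second result is the elimination step, modelled on~\cite{FLO}. The tangential equation expresses $\psi$ and $|X|^2$ in terms of $f$. The normal equation and the Codazzi equation then give two relations between $f$ and $|A|^2$. Eliminating $|A|^2$ leaves a polynomial equation for $f$.

\begin{proposition}\label{P2}
Let $N^n$ be a hypersurface of $\Sp^{n+1}$, not necessarily closed, such that $\Delta_N\tau+2m\tau=E$ is a non-zero constant vector. Then its image lies in a round hypersphere.
\end{proposition}

\begin{proof}
Since $\langle E,y\rangle=f^2$, it is enough to show that $f^2$ is constant. Suppose that it is not. We work on a connected open set $\mathcal U$ on which $\nu$ is defined and both $f$ and $\nabla f$ vanish nowhere.

By \eqref{eq:tan} and \eqref{eq:par}, $\nabla\psi=\frac32fX=3f^2\nabla f$. Also $|E|^2=|X|^2+\psi^2+f^4$. Hence there are constants $\beta$ and $\gamma=|E|^2-\beta^2$ such that, on $\mathcal U$,
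\begin{equation}\label{eq:int}
\psi=f^3+\beta,\qquad |X|^2=\gamma-2\beta f^3-f^4-f^6.
\end{equation}

Taking the trace in \eqref{eq:par} gives $\diver X=f\psi-nf^2$. From $X=2f\nabla f$ we also have
\[
\diver X=2f\Delta_Nf+\frac{|X|^2}{2f^2}.
\]
We solve these two equations for $\Delta_Nf$ and substitute into \eqref{eq:nor}. Using $m=n+1$ and then \eqref{eq:int}, we obtain
\begin{equation}\label{eq:first}
4|A|^2=6n+8-\frac{2\psi}f-\frac{|X|^2}{f^4}=6n+9-f^2-\frac\gamma{f^4}.
\end{equation}

Next we take the divergence of $AX=-\frac32fX$. By the Codazzi equation and \eqref{eq:par},
\[
\langle\nabla f,X\rangle+\psi|A|^2-f^3=-\tfrac32\langle\nabla f,X\rangle-\tfrac32f\left(f\psi-nf^2\right).
\]
Since $\langle\nabla f,X\rangle=|X|^2/(2f)$, this becomes
\begin{equation}\label{eq:second}
\frac{5|X|^2}f+\psi\left(4|A|^2+6f^2\right)-(6n+4)f^3=0.
\end{equation}

Substituting \eqref{eq:int} and \eqref{eq:first} into \eqref{eq:second} gives
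\[
\frac{5\gamma}f-10\beta f^2-5f^3-5f^5+(f^3+\beta)\left(6n+9+5f^2-\frac\gamma{f^4}\right)-(6n+4)f^3=0.
\]
The terms in $f^5$ and $f^3$ cancel. After multiplication by $-f^4$ we are left with
\begin{equation}\label{eq:poly}
5\beta f^6-(6n+9)\beta f^4-4\gamma f^3+\beta\gamma=0.
\end{equation}
Because $\beta^2+\gamma=|E|^2>0$, the constants $\beta$ and $\gamma$ are not both zero. So \eqref{eq:poly} is a non-trivial polynomial equation with constant coefficients, and $f$ is constant on $\mathcal U$. This contradicts the choice of $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
With $n=m-1$, the condition in (i) says that $n$ is even and $k\geq n/2+2$. It is necessary by Lemma~\ref{L3}. It is sufficient by Proposition~\ref{P1}, applied to the identity map of $\Sp^n$.

In the situation of (ii), Lemma~\ref{L3} and Proposition~\ref{P2} show that $y(N)$ lies in a round hypersphere of some radius $\rho$. Since $N$ is closed, $y(N)$ is the whole hypersphere. Since the cone is non-minimal, $\rho<1$. By \eqref{eq:small}, $n/\rho^2$ is one of $\mu_0,\dots,\mu_{n/2+1}$, and the only one of these greater than $n$ is $2m$. Thus $(1-\rho^2)/\rho^2=(m+1)/(m-1)$, as claimed.
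\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition~\ref{P1} with $n=2$ and with $z$ the identity map of $\Sp^2$. Equation \eqref{eq:rho} gives $\rho^{-2}=(2k-3)(k-2)$, so
\[
\frac{1-\rho^2}{\rho^2}=(k-1)(2k-5).
\]
The resulting cone is therefore $\mathcal C_k$, and it has the stated properties. On the Riemannian product $\mathcal C_k\times\R^{m-3}$, the position vector $(\phi,w)$ satisfies $\Delta^j(\phi,w)=(\Delta^j\phi,0)$ for $j\geq1$. So the product has the same properties.
\end{proof}

\begin{remark}
For $k=3$ the metric of the cone is $\mathrm dr^2+\frac13r^2g_{\Sp^2}$. Hence $\Delta r^s=s(s+1)r^{s-2}$ and $\Delta(r^sz)=(s(s+1)-6)r^{s-2}z$, which gives
\begin{equation}\label{eq:direct}
\phi=\frac r{\sqrt3}\bigl(z,\sqrt2\bigr),\qquad
\Delta\phi=\frac{1}{\sqrt3\,r}\bigl(-4z,2\sqrt2\bigr),\qquad
\Delta^2\phi=\frac1{\sqrt3\,r^3}(24z,0),\qquad
\Delta^3\phi=0.
\end{equation}
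The same computation applies when $z$ is any minimal surface in a unit sphere.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C1}]
Identify $\R^5$ with the space of trace-free symmetric $3\times3$ matrices. The Veronese map $z(w)=\sqrt{3/2}\,\bigl(w\otimes w-\frac13I\bigr)$ is a minimal immersion of $\Sp^2$ into $\Sp^4$, with induced metric $3g_{\Sp^2}$. For $\rho^2=1/3$, the cone of Proposition~\ref{P1} thus has the flat metric $\mathrm dr^2+r^2g_{\Sp^2}$. It is a triharmonic isometric immersion $V\colon\R^3\setminus\{0\}\to\R^6$, and $\Delta V$ vanishes nowhere.

For $Z=\{a_1,\dots,a_l\}$ we form the usual diagonal sum
\[
\Phi(u)=\frac1{\sqrt{l+1}}\bigl(u,V(u-a_1),\dots,V(u-a_l)\bigr).
\]
It is isometric, $\Delta^3\Phi=0$, and $\Delta\Phi$ vanishes nowhere. Its first component shows that it is an embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The hypersurface $N$ in question is the link of the $k$-harmonic cone $\mathcal C_k\times\R^{n-2}$. By Lemma~\ref{L1}, its position vector $y$ satisfies $P_k(\Delta_N)y=0$. We have
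\[
\mu_i-\mu_j=2(i-j)(2i+2j-n-1),
\]
and $n$ is even, so $P_k$ has $k$ distinct real roots. By Lagrange interpolation, $y$ is a sum of at most $k$ eigenfunctions with distinct eigenvalues.

If the type were less than $k$, then $P(\Delta_N)y$ would be constant for some non-zero polynomial $P$ of degree less than $k$. Write $P=\sum_{j<k}b_jP_j$. Let $(r,z)$ be the coordinates on the factor $\mathcal C_k$, as in Proposition~\ref{P1}. On $N$ they take all values in $(0,1]\times\Sp^2$. By Lemma~\ref{L1}, $P_j(\Delta_N)y$ is the restriction to $N$ of the $j$-th Laplacian of the position vector of $\mathcal C_k\times\R^{n-2}$. By Proposition~\ref{P1} applied to $\mathcal C_k$, its first three components are $c_jr^{1-2j}z$, where $c_j\neq0$ for $j<k$. Hence $\bigl(\sum_jb_jc_jr^{1-2j}\bigr)z$ is constant. This forces every $b_j$ to vanish, a contradiction.
\end{proof}

\section{Interior estimates and proper immersions}

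For $k=2$, the proof in~\cite{AM} rests on a differential inequality for $|H|^2$. For $k\geq3$ that inequality contains the term $\langle H,\Delta H\rangle$, which has no sign. We show that this term becomes negligible after a standard point selection and rescaling. The device is a localized form of the resolvent argument behind the Landau--Kolmogorov inequality.

For an isometric immersion $\phi\colon M^m\to\R^d$, put
\[
D_\ell(p)=\{q\in M:\ |\phi(q)-\phi(p)|\leq\ell\}.
\]
We need the following local version of Omori's maximum principle~\cite{Omori}.

\begin{lemma}\label{L4}
Let $\ell\geq2$ and $B>0$. Suppose that $D_\ell(p)$ is compact and that $|\Delta\phi|\leq2$ on it. If $F$ is a smooth function with $|F|\leq B$ on $D_\ell(p)$, then there is a point $p'\in D_\ell(p)$ such that
\[
F(p')\geq F(p),\qquad \Delta F(p')\leq\frac{5(m+2)B}\ell.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{1+|\phi-\phi(p)|^2}-1\geq0$. On $D_\ell(p)$ we have
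\[
\Delta\sigma=\frac{m+\langle\phi-\phi(p),\Delta\phi\rangle-|\nabla\sigma|^2}{1+\sigma}\leq m+2.
\]
At points where $|\phi-\phi(p)|=\ell$ we have $\sigma\geq\ell/2$, and so $F-5B\sigma/\ell<-B\leq F(p)$. Since $\sigma(p)=0$, the maximum of $F-5B\sigma/\ell$ on $D_\ell(p)$ is attained at an interior point $p'$. This point has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Set $u_j=\Delta^j\phi$, so that $u_k=0$, and define the continuous function
\[
Q=\max_{1\leq j\leq k-1}|u_j|^{1/(2j-1)}.
\]
When $\phi$ is replaced by $c\phi$, with $c>0$ and with the induced metric, $Q$ is replaced by $Q/c$. We must bound $R\,Q(p)$ in terms of $m$ and $k$.

\medskip
\noindent\textbf{Step 1.} \emph{Point selection.}
By properness, $D_R(p)$ is compact. Let $2L$ be the maximum of $(R-|\phi-\phi(p)|)\,Q$ on it, attained at a point $q$. Since $R\,Q(p)\leq2L$, it suffices to bound $L$, and we may assume that $L\geq4$.

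Put $\delta=R-|\phi(q)-\phi(p)|$. On $D_{\delta/2}(q)$ we have $R-|\phi-\phi(p)|\geq\delta/2$, and hence $Q\leq2Q(q)$. We rescale $\phi$ by the factor $Q(q)$. Then $D_L(q)$ is compact and
\begin{equation}\label{eq:norm}
Q(q)=1,\qquad |u_j|\leq2^{2j-1}\ \text{ on }D_L(q)\quad(1\leq j\leq k-1).
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{The higher Laplacians are small.}
Let $T=L^{1/(k-1)}\geq1$. For $t\in[0,T]$ put
\[
G_t=\sum_{j=1}^{k-1}t^{j-1}u_j.
\]
Since $u_k=0$, we have $G_t=u_1+t\Delta G_t$. By \eqref{eq:norm}, $|G_t|\leq4^kT^{k-2}$ on $D_L(q)$.

Fix $q_1\in D_{L/2}(q)$ and a unit vector $v\in\R^d$. We apply Lemma~\ref{L4} to $F=\langle G_t,v\rangle$ on $D_{L/2}(q_1)\subset D_L(q)$, with $B=4^kT^{k-2}$. It gives a point $p'$ with
\[
F(q_1)\leq F(p')=\langle u_1(p'),v\rangle+t\Delta F(p')\leq2+\frac{10(m+2)4^kT^{k-1}}L=2+10(m+2)4^k.
\]
The same bound holds for $-v$. Thus the polynomial $s\mapsto\langle G_{sT}(q_1),v\rangle$, of degree at most $k-2$, is bounded on $[0,1]$ by a constant depending only on $m$ and $k$. All norms on the space of such polynomials are equivalent, so its coefficients are bounded by some $C_1=C_1(m,k)$. As $v$ and $q_1$ are arbitrary,
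\begin{equation}\label{eq:high}
|u_j|\leq C_1T^{1-j}\quad\text{on }D_{L/2}(q),\qquad 2\leq j\leq k.
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{The mean curvature is small.}
The vector field $u_1=mH$ is normal. Taking the divergence of $\langle u_1,\mathrm d\phi\rangle=0$ gives $\langle\nabla u_1,\nabla\phi\rangle=-|u_1|^2$. Since $|\nabla\phi|^2=m$, the Cauchy--Schwarz inequality yields $|\nabla u_1|^2\geq|u_1|^4/m$. By \eqref{eq:norm} and \eqref{eq:high}, on $D_{L/2}(q)$ we have
\[
\Delta|u_1|^2=2|\nabla u_1|^2+2\langle u_1,u_2\rangle\geq\frac2m|u_1|^4-\frac{4C_1}T.
\]
Lemma~\ref{L4}, applied to $F=|u_1|^2$ on $D_{L/2}(q)$ with $B=4$, now gives
\begin{equation}\label{eq:low}
\frac2m|u_1(q)|^4\leq\frac{40(m+2)}L+\frac{4C_1}T.
\end{equation}

The right-hand sides of \eqref{eq:high} and \eqref{eq:low} tend to zero as $L\to\infty$. Hence there is $L_0=L_0(m,k)$ such that $L>L_0$ would imply $Q(q)<1$, contrary to \eqref{eq:norm}. So $L\leq L_0$, and the estimate follows.

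If $\Omega=\R^d$, we let $R\to\infty$ in the estimate for $j=1$ and obtain $H=0$.
\end{proof}

\end{document}
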